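\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}_2}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Dynamics alternative and generic convergence for cooperative McKean--Vlasov equations}
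\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider McKean--Vlasov equations on $\R^d$ with a time-periodic, cooperative and irreducible drift, superlinear confinement and non-degenerate additive noise. No gradient structure and no smallness of the interaction are assumed. We prove that every solution either converges to a periodic solution of uniformly bounded period, or stays apart, in time average, from all stochastically comparable solutions. It follows that a totally ordered family of initial laws contains only a bounded number of non-convergent ones, and that an open dense set of initial laws is attracted by linearly stable periodic solutions. For autonomous equations the limits are stationary, which is Hirsch's generic convergence theorem for mean-field diffusions. Generic convergence persists under $C^1$-small perturbations that destroy cooperativity. The results are applied to periodically forced networks of bistable populations with non-reciprocal couplings.
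\end{abstract}

\section{Introduction}

By a theorem of Hirsch \cite{H88}, a typical precompact orbit of a strongly monotone semiflow approaches the set of equilibria. If the semiflow is smooth, the orbit tends to a single equilibrium \cite{P89,ST91}. For maps, and thus for time-periodic equations, cycles take the place of equilibria. Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak \cite{PT92} deduced this from an alternative for individual orbits, and Hess and Pol\'a\v{c}ik \cite{PH93} bounded the periods. Building on Tere\v{s}\v{c}\'ak \cite{T94}, Wang and Yao \cite{WY20,WY21} proved the following \emph{sharpened dynamics alternative} for compact dissipative $C^1$ maps with strongly positive derivative, on a Banach space ordered by a cone with nonempty interior:

\medskip
\emph{For some integer $m$, each orbit either tends to a linearly stable cycle of period at most $m$, or separates by a definite amount from every orbit that starts above or below it.}
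\medskip

\noindent They also showed that this statement survives small non-monotone perturbations.

The subject of this paper is the McKean--Vlasov equation
\begin{equation}\label{MV}
dX_t=b(t,X_t,\mu_t)\,dt+\sigma\,dB_t,\qquad \mu_t={\rm Law}(X_t),
\end{equation}
where $B$ is a Brownian motion in $\R^d$ and $\sigma$ is an invertible matrix. It defines a nonlinear evolution $\mu=\mu_0\mapsto\mu_t$ on the space $\cP$ of probability measures with finite second moment. Such an equation may have several stationary laws \cite{D83}, and it may oscillate even when it is autonomous \cite{S86}. In the presence of several stationary laws, global convergence has mainly been obtained from a free energy, as in \cite{Tu13,Ba20}. The stability results of \cite{C25,MR25} are local.

When $b$ is cooperative, \eqref{MV} preserves the stochastic order \cite{HLW18}. Liu, Qu, Yao and Zhi \cite{LQYZ} used this to view autonomous equations as monotone semiflows on $\cP$, and obtained unstable stationary laws and monotone connecting orbits. That work is the closest to ours. It leads to the basic question of the theory: \emph{does a typical solution of a cooperative McKean--Vlasov equation converge?} To our knowledge this has remained open for non-gradient equations, and for time-periodic ones. The theorems quoted above do not apply, for two reasons. First, $\cP$ has no interior in the space of signed measures. Second, the stochastic order has no interior in the Wasserstein topology, since any inequality between two laws is destroyed by moving a very small mass far enough.

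We answer the question under the following standing hypotheses. Here $W_1,W_2$ are the Wasserstein distances, and $L,\alpha$ are positive constants.

\medskip
\noindent\textbf{(H1)} The drift $b:\R\times\R^d\times\cP\to\R^d$ is $1$-periodic in $t$ and $C^1$ in $x$. There is a function $\beta(t,x,\mu,y)$, of class $C^1$ in $y$, such that
\[
b(t,x,\nu)-b(t,x,\mu)=\int_0^1\!\!\int\beta\big(t,x,\mu+u(\nu-\mu),y\big)\,(\nu-\mu)(dy)\,du .
\]
The functions $b$, $D_xb$, $\beta$ and $H:=D_y\beta$ are jointly continuous when $\cP$ carries $W_1$. On sets of laws with bounded second moment, $D_xb$ and $H$ are $W_1$-continuous in $\mu$ uniformly in all variables. Moreover $|H|\le L$, and $\xi\cdot(D_xb)\xi\le L|\xi|^2$ for $\xi\in\R^d$.

\smallskip
\noindent\textbf{(H2)} $x\cdot b(t,x,\delta_0)\le L-L^{-1}|x|^{2+\alpha}$.

\smallskip
\noindent\textbf{(H3)} $\partial_{x_j}b_i\ge0$ for $i\ne j$, and $H_{ij}\ge0$ for all $i,j$. There is a strongly connected directed graph on $\{1,\dots,d\}$ such that, for each edge $(i,j)$ with $i\neq j$, one of the functions $\partial_{x_j}b_i$, $H_{ij}$ is everywhere positive.
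\medskip

We write $\mu<\nu$ if $\mu\neq\nu$ and $\mu$ is stochastically dominated by $\nu$. We say that $\mu_t$ \emph{converges} to a solution $c_t$ if $W_2(\mu_t,c_t)\to0$. The mean distance between two solutions is
\[
\Delta(\mu,\nu)=\liminf_{n\to\infty}\frac1n\sum_{k=0}^{n-1}W_1(\mu_k,\nu_k).
\]

\begin{thmA}[Dynamics alternative]
Assume {\rm(H1)--(H3)}. There are an integer $m\ge1$ and a number $\delta>0$ such that, for every $\mu\in\cP$, either

{\rm(a)} $\mu_t$ converges to a periodic solution of integer period at most $m$; or

{\rm(b)} $\Delta(\mu,\nu)\ge\delta$ for every $\nu\in\cP$ with $\nu<\mu$ or $\nu>\mu$.

\noindent If $b$ does not depend on $t$, the same holds with a stationary solution in {\rm(a)}.
\end{thmA}

The constant $\delta$ does not depend on $\mu$, and (b) concerns time averages. These two features allow us to count the exceptional laws. Linear stability is defined in Section \ref{S2}.

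\begin{corB}[Generic convergence]
Assume {\rm(H1)--(H3)}.

{\rm(i)} There is an integer $N$ such that every totally ordered subset of $\cP$ contains at most $N$ laws for which {\rm(a)} fails, and at most countably many whose limit is not linearly stable.

{\rm(ii)} The initial laws whose solutions converge to a linearly stable periodic solution of period at most $m$ contain an open dense subset of $(\cP,W_2)$.

\noindent If $b$ does not depend on $t$, both statements hold with stationary limits.
\end{corB}

In contrast with \cite{Tu13,Ba20}, Corollary B needs no Lyapunov functional. It also needs no information on the number or the non-degeneracy of the stationary or periodic solutions.

Cooperativity is a closed condition, so it is natural to ask what happens just outside it. We perturb $b$ by a drift $b^1$ that satisfies (H1), with corresponding matrix $H^1$, and
\begin{equation}\label{small}
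|b^1(t,0,\delta_0)|\le1,\qquad |D_xb^1|\le\eps,\qquad |H^1|\le\eps .
\end{equation}
No sign is imposed on $D_xb^1$ or $H^1$. Let $\one=(1,\dots,1)$, and let $\mu^s$ be the translate of $\mu$ by $s\one$.

\begin{thmC}[Robustness of the alternative]
Let $b$ satisfy {\rm(H1)--(H3)}, let $M_0>0$, and put $\cO=\{\mu\in\cP:\int|x|^2d\mu<M_0\}$. There is $\eps>0$ with the following property. For each $b^1$ as in \eqref{small} there are $m\ge1$ and $\delta>0$ such that, for the drift $b+b^1$ and every $\mu\in\cO$, either

{\rm(a)} $\mu_t$ converges to a periodic solution of integer period at most $m$; or

{\rm(b)} $\Delta(\mu,\mu^s)\ge\delta$ for every $s\ne0$ with $\mu^s\in\cO$.

\noindent If $b+b^1$ does not depend on $t$, the same holds with a stationary solution in {\rm(a)}.
\end{thmC}

\begin{corD}[Generic convergence for perturbed equations]
In the setting of Theorem C, the number of translates $\mu^s\in\cO$ of a given law for which {\rm(a)} fails is bounded independently of the law. An open dense subset of $\cO$ consists of laws whose solutions converge to a linearly stable periodic solution of period at most $m$. For autonomous equations the limits are stationary.
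\end{corD}

Our approach takes two ideas from \cite{T94,WY20,WY21}. One is to linearize along \emph{pairs} of orbits, so that the difference of two solutions obeys an exact linear equation. This requires no interior points in the phase space. The other is to replace the given order by an auxiliary cone. The main new step is the construction of such a cone for \eqref{MV}. We let the linearization act on Lipschitz test functions, and find a strictly invariant cone of functions that are almost increasing and whose Lipschitz constant is controlled by their mean slope on the unit ball. The dual order has nonempty interior for $W_1$, and stochastically ordered solutions eventually become ordered in it. Cones defined by regularity constraints are familiar for transfer operators \cite{L95}. Once the cone is available, we follow the strategy of \cite{PT92,WY20}, with the contraction argument of Birkhoff \cite{B57} and a counting argument of Pliss \cite{Pl72}. We give this part in full, because the published theorems concern maps defined on Banach spaces.

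Section \ref{S2} constructs the linearization and states the properties of the cone. Section \ref{S3} proves a stronger form of the alternative, and Section \ref{S4} constructs the cone. The results above are deduced in Section \ref{S5}, and Section \ref{S6} contains an example.

\section{Notations and preliminary results}\label{S2}

We write $|\cdot|$ for the Euclidean norm and the associated matrix norm, $B_R$ for the open ball of radius $R$ about $0$, and $\mu(\ph)=\int\ph\,d\mu$. Inequalities between vectors, and positive and negative parts, are taken componentwise. Stochastic domination $\mu\le\nu$ means that $\mu(\ph)\le\nu(\ph)$ for all increasing Lipschitz $C^1$ functions. By Strassen's theorem \cite{St65}, this holds exactly when $\mu,\nu$ are the laws of random vectors $\xi\le\xi'$.

From now on the drift is $b=b^0+b^1$, where $b^0$ satisfies (H1)--(H3) and $b^1$ satisfies (H1) and \eqref{small} with $\eps\le1$. Theorem A corresponds to $b^1=0$. After enlarging $L$, both $b^0$ and $b$ satisfy (H1) and (H2) with constants independent of $b^1$. We normalize $\beta(t,x,\mu,0)=0$.

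By (H1), $|b(t,x,\mu)-b(t,x,\nu)|\le LW_1(\mu,\nu)$. Hence two diffusions with drifts $b(t,\cdot,\mu_t)$ and $b(t,\cdot,\nu_t)$ and the same noise satisfy
\[
|X_t-X'_t|\le e^{Lt}|X_0-X'_0|+L\int_0^te^{L(t-u)}W_1(\mu_u,\nu_u)\,du .
\]
Picard iteration gives a unique global solution of \eqref{MV} for each $\mu\in\cP$, and
\begin{equation}\label{lip}
W_1(\mu_t,\nu_t)\le e^{2Lt}W_1(\mu,\nu).
\end{equation}
By It\^o's formula and Jensen's inequality, $y(t)=\E|X_t|^2$ satisfies $y'\le C+2Ly-2L^{-1}y^{1+\alpha/2}$. So there is $M_*$ such that $y'\le-1$ whenever $y\ge M_*$. Fix $M\ge M_*$ and put
\[
\cM=\Big\{\mu\in\cP:\int|x|^2d\mu\le M\Big\},\qquad R_0=\max\{1,\sqrt{2M}\}.
\]
The set $\cM$ is convex, compact for $W_1$ and forward invariant. Every solution lies in $\cM$ from time $y(0)$ on, and $\mu(B_{R_0})\ge\frac12$ for $\mu\in\cM$. We give $\cM$ the metric $W_1$, and denote the period map by $F\mu=\mu_1$. Limit sets $\omega(\mu)$ refer to $F$.

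For a solution $\mu_t$ in $\cM$, let $X^{s,x}_t$ solve $dX_t=b(t,X_t,\mu_t)dt+\sigma dB_t$ with $X_s=x$.

\begin{lem}\label{diff}
Let $0<\tau\le t-s\le2$. The following hold with constants independent of $s$, $t$, $b^1$ and the solution $\mu_t$.

{\rm(i)} $\E|X^{s,x}_t|^4\le C_\tau$ for all $x\in\R^d$.

{\rm(ii)} The process killed on leaving $B_{R+1}$ has a transition density which is at most $C_{R,\tau}$, and at least $c_{R,\tau}>0$ on $B_R\times B_R$.

{\rm(iii)} For each $\eta>0$ there are $R$ and $C$, depending on $\eta,\tau$, such that $\E h(X^{s,x}_t)\le C\int_{B_R}h+\eta\sup h$ for all $x\in\R^d$ and all bounded Borel $h\ge0$.

{\rm(iv)} The laws of $X^{s,x}_t$ and $X^{s,x'}_t$ differ by at most $C|x-x'|(t-s)^{-1/2}$ in total variation.
\end{lem}

\begin{proof}
(i) We have $x\cdot b(t,x,\mu_t)\le C-c|x|^{2+\alpha}$. So the fourth moment satisfies $y'\le C-cy^{1+\alpha/4}$, which bounds it at positive times independently of its initial value.

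(ii) The drift is uniformly bounded on $B_{R+1}$. The assertion is then Aronson's two-sided estimate \cite{A68} for the Dirichlet Green function of a uniformly parabolic operator with bounded coefficients.

(iii) By (i), there is $R_1$ such that $X^{s,x}_{t-\tau/2}\in B_{R_1}$ with probability at least $1-\eta/2$. Since $|X_u|^2-Cu$ is a supermartingale, a path starting in $B_{R_1}$ leaves $B_R$ within time $\tau/2$ with probability at most $(R_1^2+C)/R^2$. This is less than $\eta/2$ for large $R$. On the remaining event use the upper bound in (ii).

(iv) We use the coupling of \cite{ATW06}. Add to the process started at $x'$ a drift of size $e^{L(u-s)}|x-x'|/(t-s)$ at time $u$, directed towards $X^{s,x}_u$, until the two processes meet. By the one-sided bound on $D_xb$ they meet by time $t$. Girsanov's theorem and Pinsker's inequality give the claim.
\end{proof}

Let $C_b$ be the space of bounded continuous vector fields on $\R^d$, with $\|g\|=\sup|g|$. Let $\cE$ be the space of $C^1$ functions with bounded gradient, modulo constants. We identify $\ph\in\cE$ with $\nabla\ph\in C_b$, so that $\|\ph\|=\sup|\nabla\ph|$. For $\mu,\nu\in\cP$, the difference $\nu-\mu$ belongs to $\cE^*$ and has norm $W_1(\mu,\nu)$.

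Fix a pair $(\mu,\nu)\in\cM\times\cM$. The matrix $Y^{s,x}_t=D_xX^{s,x}_t$ solves
\begin{equation}\label{Y}
\partial_tY=D_xb(t,X^{s,x}_t,\mu_t)\,Y,\qquad Y_s={\rm Id},
\end{equation}
so $|Y^{s,x}_t|\le e^{L(t-s)}$. Define operators on $C_b$ by
\begin{align}
Q_{s,t}g(x)&=\E\big[(Y^{s,x}_t)^{T}g(X^{s,x}_t)\big],\notag\\
\Gamma_tg(y)&=\int\!\!\int_0^1H\big(t,x,\mu_t+u(\nu_t-\mu_t),y\big)^{T}g(x)\,du\,\nu_t(dx),\notag\\
S_{s,t}&=Q_{s,t}+\sum_{k\ge1}\int_{s<t_1<\dots<t_k<t}Q_{s,t_1}\Gamma_{t_1}Q_{t_1,t_2}\cdots\Gamma_{t_k}Q_{t_k,t}\,dt_1\cdots dt_k .\label{dyson}
\end{align}
The time integrals are taken pointwise in space. The Markov property gives $Q_{s,t}=Q_{s,u}Q_{u,t}$, and hence $S_{s,t}=S_{s,u}S_{u,t}$. Also $\|S_{s,t}\|\le e^{2L(t-s)}$. We put $\Lambda=e^{4L}$, and write $S_p=S_{0,1}$ for the operator belonging to the pair $p=(\mu,\nu)$.

\begin{prop}[Linearization along pairs]\label{lin}
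The operator $S_{s,t}$ maps $\cE$ into itself, and
\begin{equation}\label{dual}
(\nu_t-\mu_t)(\ph)=(\nu_s-\mu_s)(S_{s,t}\ph),\qquad\ph\in\cE .
\end{equation}
The map $p\mapsto S_p$ is continuous in operator norm on $\cM\times\cM$.
\end{prop}

\begin{proof}
For $\ph\in\cE$, the field $Q_{s,t}\ph$ is the gradient of $x\mapsto\E\ph(X^{s,x}_t)$. The field $\Gamma_t\ph$ is the gradient of
\[
y\mapsto\int\!\!\int_0^1\nabla\ph(x)\cdot\beta\big(t,x,\mu_t+u(\nu_t-\mu_t),y\big)\,du\,\nu_t(dx).
\]
So all terms of \eqref{dyson} preserve $\cE$.

Let $Z$ solve \eqref{MV} with laws $\nu_t$, driven by the same Brownian motion as $X$. After subtracting $\sigma B$, both processes solve ordinary differential equations. The nonlinear variation of constants formula gives, path by path,
\[
\frac{d}{du}X^{u,Z_u}_t=Y^{u,Z_u}_t\big(b(u,Z_u,\nu_u)-b(u,Z_u,\mu_u)\big).
\]
Compose with $\ph$, integrate over $u\in[s,t]$ and take expectations. Since $Z_u$ is independent of the increments of $B$ after time $u$, we obtain from (H1), with $f_t=\nu_t-\mu_t$,
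\[
f_t(\ph)=f_s(Q_{s,t}\ph)+\int_s^tf_u(\Gamma_uQ_{u,t}\ph)\,du .
\]
Iteration yields \eqref{dual}, the $k$-th remainder being $O(C^k/k!)$.

Now let $p'=(\mu',\nu')\to p$, and mark the corresponding objects with primes. By \eqref{lip}, the drifts $b(t,\cdot,\mu_t)$ and $b(t,\cdot,\mu'_t)$ differ uniformly by $O(W_1(\mu,\mu'))$ on $[0,1]$. By Girsanov's theorem, the laws of the paths $X^{s,x}$ are then close in total variation, uniformly in $s$ and $x$. Equation \eqref{Y} defines $Y$ as a bounded functional of the path. By Duhamel's formula, replacing $\mu_t$ by $\mu'_t$ changes this functional by at most $C\sup|D_xb(t,x,\mu_t)-D_xb(t,x,\mu'_t)|$, which tends to zero. Thus $\|Q_{s,t}-Q'_{s,t}\|\to0$ uniformly in $0\le s\le t\le1$.

The same use of Girsanov's theorem, together with Lemma \ref{diff}(iv), shows that $\nu_t$ and $\nu'_t$ differ by at most $Ct^{-1/2}W_1(\nu,\nu')$ in total variation. With the uniform continuity of $H$ in $\mu$, this gives $\int_0^1\|\Gamma_t-\Gamma'_t\|dt\to0$. Continuity of $S_p$ follows from \eqref{dyson}.
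\end{proof}

Henceforth the norm of $S_p$, and of products of such operators, is the operator norm on $\cE$. Put
\[
\Pi_n(\mu,\nu)=S_{(\mu,\nu)}S_{(F\mu,F\nu)}\cdots S_{(F^{n-1}\mu,F^{n-1}\nu)},\qquad \Pi_n(\mu)=\Pi_n(\mu,\mu).
\]
Then $F^n\nu-F^n\mu=(\nu-\mu)\circ\Pi_n(\mu,\nu)$. By continuity, $\Pi_n(\mu)$ is the transpose of the derivative of $F^n$ at $\mu$ with respect to $W_1$. The \emph{principal Lyapunov exponent} of $\mu$ is
\[
\lambda(\mu)=\liminf_{n\to\infty}\frac1n\log\|\Pi_n(\mu)\| .
\]
A periodic solution $c_t$ of period $k$ is \emph{linearly stable} if the spectral radius of $\Pi_k(c_0)$ is at most $1$, that is, if $\lambda(c_0)\le0$.

We next describe the cone. For $g\in C_b$ and $A,a>0$, let
\[
I(g)=\frac1{\sqrt d\,|B_1|}\int_{B_1}\one\cdot g\,dx,\qquad
\cD(A,a)=\{g\in C_b:\ \|g\|\le AI(g),\ \|g^-\|\le aI(g)\}.
\]
The functional $I$ has norm $1$, both on $C_b$ and on $\cE$, and $\cD(A,a)$ is a convex cone. Given $\cD=\cD(A,a)\cap\cE$, we call $f\in\cE^*$ \emph{positive} if $f\ge0$ on $\cD$. We write $\mu\preceq\nu$ if $\nu-\mu$ is positive, and $\mu\prec\nu$ if in addition $\mu\ne\nu$. Two laws are \emph{related} if $\mu\prec\nu$ or $\nu\prec\mu$.

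\begin{prop}[Invariant cone]\label{cone}
There are $A\ge4$ and $a,r,\eps\in(0,1)$, depending only on $b^0$, $\sigma$ and $M$, such that the following hold under \eqref{small}.

{\rm(i)} For every pair in $\cM\times\cM$ and $1\le t-s\le2$, we have $S_{s,t}\ph+\chi\in\cD$ whenever $\ph\in\cD$, $\chi\in\cE$ and $\|\chi\|\le r\|\ph\|$.

{\rm(ii)} If $\mu,\mu^s\in\cM$ and $s>0$, then $F\mu\prec F\mu^s$.

{\rm(iii)} If $b^1=0$ and $\mu<\nu$ in $\cP$, then $F^n\mu\prec F^n\nu$ for all large $n$.
\end{prop}

The proof is given in Section \ref{S4}. We fix these constants from now on. Let $\ph_*$ be a multiple of $x\mapsto\one\cdot x$ so large that the closed unit ball of $\cE$ about $\ph_*$ lies in $\cD$. For a positive $f$, this choice and Proposition \ref{cone}(i) give
\begin{equation}\label{pos}
\|f\|\le f(\ph_*),\qquad f(S_p\ph)\ge r\|f\|\,\|\ph\|\quad(\ph\in\cD).
\end{equation}
Thus $\preceq$ is a closed partial order, and for $\mu\preceq\nu$ in $\cM$,
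\begin{equation}\label{strong}
W_1(\mu,\nu)\le(\nu-\mu)(\ph_*),\qquad (F\nu-F\mu)(\ph)\ge rW_1(\mu,\nu)\|\ph\|\quad(\ph\in\cD).
\end{equation}
In particular, if $\mu\prec\nu$, then $\mu'\prec\nu'$ for all $\mu'$ near $F\mu$ and $\nu'$ near $F\nu$. So $F$ is strongly monotone for $\preceq$.

\section{The dynamics alternative}\label{S3}

The following theorem is a stronger version of Theorems A and C.

\begin{thm}\label{main}
There are $\theta>0$, an integer $m\ge1$ and, for each $\gamma>0$, a number $\delta(\gamma)>0$ such that the following hold for $\mu\in\cM$.

{\rm(a)} If $\lambda(\mu)<\theta$, then $F^{kn}\mu$ converges as $n\to\infty$, for some $k\le m$. If $b$ does not depend on $t$, the limit is a stationary law.

{\rm(b)} If $\lambda(\mu)\ge\gamma$, then $\Delta(\mu,\nu)\ge\delta(\gamma)$ for every $\nu\in\cM$ related to $\mu$.
\end{thm}

We need two lemmas. In the first, $\Pi=S_{p_0}\cdots S_{p_{n-1}}$ and $\Pi'=S_{p'_0}\cdots S_{p'_{n'-1}}$ are products along arbitrary pairs in $\cM\times\cM$, and $\rho=1-r/\Lambda$. Item (iv) is the exponential separation.

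\begin{lem}\label{prod}
There is $K\ge1$ such that, for all such products and all $f\in\cE^*$:

{\rm(i)} $\|\Pi\|\,\|\Pi'\|\le K\|\Pi\Pi'\|$;

{\rm(ii)} if $n=n'$, then $\|\Pi'\|\le K\|\Pi\|\exp\big(r^{-1}\sum_k\|S_{p_k}-S_{p'_k}\|\big)$;

{\rm(iii)} if $f$ is positive, then $\|f\|\,\|\Pi\|\le K\|f\circ\Pi\|$;

{\rm(iv)} if neither $f\circ\Pi$ nor $-f\circ\Pi$ is positive, then $\|f\circ\Pi\|\le K\rho^n\|f\|\,\|\Pi\|$.
\end{lem}

\begin{proof}
If $\psi\pm\chi\in\cD$, then $2\|\chi\|\le\|\psi+\chi\|+\|\psi-\chi\|\le2AI(\psi)\le2A\|\psi\|$. Let $\ph\in\cD$, $\|\chi\|\le1$ and $n\geq1$. Proposition \ref{cone}(i), applied to the last factor of $\Pi$, gives $\Pi\ph\pm(r/\Lambda)\|\ph\|\Pi\chi\in\cD$. Hence
\begin{equation}\label{comp}
\|\Pi\|\,\|\ph\|\le K_0\|\Pi\ph\|\quad(\ph\in\cD),\qquad K_0=A\Lambda/r .
\end{equation}
This is also true for $n=0$. Applying it twice gives (i).

Let $\eps_k=\|S_{p_k}-S_{p'_k}\|/r$. By Proposition \ref{cone}(i), $(1+\eps_k)S_{p_k}\ph-S_{p'_k}\ph\in\cD$ for $\ph\in\cD$. By induction, $\prod_k(1+\eps_k)\,\Pi\ph-\Pi'\ph\in\cD$. Therefore
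\[
\|\Pi'\ph\|\le AI(\Pi'\ph)\le A\prod_k(1+\eps_k)\,\|\Pi\ph\| ,
\]
and (ii) follows from \eqref{comp}.

For positive $f$ and $n\ge1$, apply \eqref{pos} to the first factor of $\Pi$. This gives $f(\Pi\ph)\ge(r/\Lambda)\|f\|\,\|\Pi\ph\|$ on $\cD$, and \eqref{comp} yields (iii).

For (iv), let $f_k$ and $e_k$ be the compositions of $f$ and $I$ with the first $k$ factors of $\Pi$. By \eqref{pos}, $e_k>0$ on $\cD\setminus\{0\}$. Let $u_k$ and $v_k$ be the infimum and supremum of $f_k/e_k$ on this set, so that $v_0-u_0\le2A\|f\|$. The functionals $f_k-u_ke_k$ and $v_ke_k-f_k$ are positive, and $e_{k+1}(\ph)\le\Lambda\|e_k\|\,\|\ph\|$. By \eqref{pos},
\[
u_{k+1}-u_k\ge\frac{r\|f_k-u_ke_k\|}{\Lambda\|e_k\|},\qquad
v_k-v_{k+1}\ge\frac{r\|v_ke_k-f_k\|}{\Lambda\|e_k\|}.
\]
Adding and using the triangle inequality, we get $v_{k+1}-u_{k+1}\le\rho(v_k-u_k)$. The assumption in (iv) means that $u_n<0<v_n$. Hence $|f_n(\ph)|\le2A\rho^n\|f\|\,\|\Pi\|\,\|\ph\|$ on $\cD$. Every $\chi$ with $\|\chi\|\le1$ is the difference of $\ph_*+\chi\in\cD$ and $\ph_*\in\cD$, and (iv) follows.
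\end{proof}

By \eqref{pos} with $f=I$, we have $r\le\|S_p\|\le\Lambda$. So Lemma \ref{prod}(i) shows that $a_n(\mu)=\log\|\Pi_n(\mu)\|$ satisfies
\begin{equation}\label{an}
|a_{n+1}(\mu)-a_n(\mu)|\le K_1,\qquad \|\Pi_j(F^n\mu)\|\le Ke^{a_{n+j}(\mu)-a_n(\mu)},
\end{equation}
with $K_1$ independent of $\mu$. It also shows that $\lambda(F\mu)=\lambda(\mu)$. By Lemma \ref{prod}(ii), asymptotic orbits have the same exponent.

The second lemma is the classical non-ordering of limit sets.

\begin{lem}\label{nonord}
For $\mu\in\cM$, no two points of $\omega(\mu)$ are related.
\end{lem}

\begin{proof}
Suppose $z\prec z'$ in $\omega(\mu)$. By strong monotonicity, $F^n\mu\prec F^{n+k}\mu$ for some $n,k\ge1$. The sequence $(F^{n+jk}\mu)_j$ is then increasing, and it is Cauchy by \eqref{strong}. So $\omega(\mu)$ is a cycle, and $z'=F^iz$ for some $i\ge1$. But then $(F^{ij}z)(\ph_*)$ is strictly increasing in $j$, which is impossible on a cycle.
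\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(b) By uniform continuity there is $C_\gamma>0$ with
\[
\|S_{(z,z')}-S_{(z,z)}\|\le r\big(\gamma/2+C_\gamma W_1(z,z')\big)\qquad(z,z'\in\cM).
\]
If $\nu$ is related to $\mu$, Lemma \ref{prod}(iii) gives $\|\Pi_n(\mu,\nu)\|\le K\,{\rm diam}\,\cM/W_1(\mu,\nu)$. By Lemma \ref{prod}(ii),
\[
a_n(\mu)\le C(\mu,\nu)+\frac{\gamma n}2+C_\gamma\sum_{k<n}W_1(F^k\mu,F^k\nu).
\]
So (b) holds with $\delta(\gamma)=\gamma/(2C_\gamma)$.

(a) Define $\theta$ by $\rho=e^{-5\theta}$, and consider the closed set
\[
\cG=\{z\in\cM:\ \|\Pi_n(z)\|\le Ke^{2\theta n}\text{ for all }n\ge0\}.
\]

\emph{Step 1: there is $\delta_2>0$ such that, if $z\in\cG$, $W_1(z,z')\le\delta_2$ and $F^nz,F^nz'$ are never related, then $W_1(F^nz,F^nz')\le K^3e^{-2\theta n}\delta_2$ for all $n$.}

Choose $\delta_1>0$ such that $\|S_{(w,w')}-S_{(w,w)}\|\le r\theta$ whenever $W_1(w,w')\le\delta_1$, and let $\delta_2=\delta_1/K^3$. Suppose that $W_1(F^iz,F^iz')\le\delta_1$ for $i<n$. Lemma \ref{prod}(ii) gives $\|\Pi_n(z,z')\|\le K^2e^{3\theta n}$. Either $F^nz=F^nz'$, or Lemma \ref{prod}(iv) applies to $f=z'-z$. In both cases $W_1(F^nz,F^nz')\le K^3e^{-2\theta n}\delta_2\le\delta_1$. The claim follows by induction.

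\emph{Step 2: if $\lambda(\mu)<\theta$, there is $z\in\omega(\mu)$ with $\|\Pi_i(z)\|\le Ke^{\theta i}$ for all $i$.}

For each $j$ there are arbitrarily large $n$ such that $a_{n+i}(\mu)-a_n(\mu)\le\theta i$ for $0\le i\le j$. Otherwise there would be an increasing sequence $(n_l)$, with gaps at most $j$, along which $a_n(\mu)-\theta n$ increases. By \eqref{an} this would give $\lambda(\mu)\ge\theta$. Choose such times $n=n(j)\to\infty$. By \eqref{an} and continuity, any limit point $z$ of $F^{n(j)}\mu$ has the required property.

\emph{Step 3: $\omega(\mu)$ contains a periodic point $c\in\cG$ of period at most $m$.}

Let $h_n=a_n(z)-2\theta n$. Then $h_0=0$ and $h_n\le\log K-\theta n$. Call $n$ a \emph{record} if $h_n\ge h_{n'}$ for all $n'\ge n$. By \eqref{an}, $F^nz\in\cG$ for every record $n$. The sequence $\max_{n'\ge n}h_{n'}$ drops only at records, each time by at most $K_1+2\theta$. By time $n$ it has dropped by at least $\theta n-\log K$. So the records have lower density at least $\eta_0=\theta/(K_1+2\theta)$.

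Cover $\cM$ by $N_0$ sets of diameter at most $\delta_2$, and let $m=\lceil N_0/\eta_0\rceil$. One of these sets contains $F^nz$ for a set of records of upper density at least $1/m$. So there are records $n$ and $n+k$, with $1\le k\le m$, such that $W_1(F^nz,F^{n+k}z)\le\delta_2$. By Lemma \ref{nonord} and Step 1, $W_1(F^jz,F^{j+k}z)$ decays exponentially in $j$. Hence $F^{jk}z$ converges, and $\omega(z)\subset\omega(\mu)$ is a cycle whose period divides $k$. Since $\cG$ is closed and there are infinitely many records, this cycle contains a point $c\in\cG$.

\emph{Step 4: $F^{kn}\mu$ converges.}

Choose $n$ with $W_1(F^n\mu,c)\le\delta_2$. If $F^{n+j}\mu$ and $F^jc$ are never related, we conclude by Step 1. Otherwise we have, say, $c':=F^jc\prec F^{n+j}\mu$ for some $j$. Every limit point of $(F^{n+j+ik}\mu)_i$ then lies in $\omega(\mu)$ and is $\succeq c'$. By Lemma \ref{nonord} it equals $c'$. The opposite inequality is treated in the same way.

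\emph{Step 5: the autonomous case.}

Let $c_t$ be the $k$-periodic solution through $c$, and let $h>0$ be so small that $W_1(c,c_h)\le\delta_2$. Suppose that $c_n\prec c_{n+h}$ for some integer $n$. By \eqref{dual} and Proposition \ref{cone}(i), which covers all time steps in $[1,2]$, we get $c_t\prec c_{t+h}$ for all $t\ge n+1$. Thus $c_t(\ph_*)<c_{t+h}(\ph_*)$ for these $t$, and integration over a period gives a contradiction. The opposite relation is excluded likewise. By Step 1, $c_h=F^{jk}c_h\to c$ as $j\to\infty$. So $c_h=c$ for all small $h$, and $c$ is stationary.
\end{proof}

\section{Construction of the invariant cone}\label{S4}

This section proves Proposition \ref{cone}. Fix a pair in $\cM\times\cM$. Define $Q^0_{s,t}$, $\Gamma^0_t$ and $\Sigma_{s,t}$ in the same way as $Q_{s,t}$, $\Gamma_t$ and $S_{s,t}$, with the same diffusion $X$ and the same laws $\mu_t,\nu_t$, but with $D_xb^0$ in \eqref{Y} and $H^0$ in place of $H$. These operators act on $C_b$. By (H3) they preserve nonnegative vector fields. For $t-s\le2$ we have $\|\Sigma_{s,t}\|\le\Lambda$, and Duhamel's formula and \eqref{dyson} give
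\begin{equation}\label{close}
\|S_{s,t}-\Sigma_{s,t}\|\le C_0\eps .
\end{equation}
Also $\Sigma_{s,t}=\Sigma_{s,u}\Sigma_{u,t}$. If $b^1=0$, then $\Sigma_{s,t}=S_{s,t}$. For $R\ge1$ put
\[
J_R(g)=\frac1{\sqrt d\,|B_1|}\int_{B_R}\sum_i|g_i|\,dx ,
\]
so that $J_R(g)\ge I(g)$. All constants below are independent of the pair, of $s,t$ and of $b^1$.

\begin{lem}\label{LU}
Let $\Sigma=\Sigma_{s,t}$ with $\frac12\le t-s\le2$.

{\rm(i)} For each $R\ge1$ there is $c_R\in(0,1]$ such that $\Sigma g\ge c_RJ_R(g)\one$ on $B_R$ for all $g\ge0$.

{\rm(ii)} For each $\eta>0$ there are $R\ge1$ and $C_1$ such that $\|\Sigma g\|\le C_1J_R(g)+\eta\|g\|$ for all $g\in C_b$.
\end{lem}

\begin{proof}
(i) We may assume $R\ge R_0$. Fix $\tau>0$, and let $\tau\le t'-s'\le2$. We claim that if $i=j$, or $(i,j)$ is an edge of the graph in (H3), then
\begin{equation}\label{edge}
(\Sigma_{s',t'}g)_j\ge c\int_{B_R}g_i\,dx\quad\text{on }B_R,\qquad g\ge0,
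\end{equation}
with $c=c(R,\tau)>0$. By periodicity and compactness, $D_xb^0$ is bounded for $x\in B_{R+1}$ and $\mu\in\cM$. The positive functions in (H3) are bounded away from zero for $x,y\in B_{R+1}$ and $\mu\in\cM$.

Suppose first that $i=j$ or $\partial_{x_j}b^0_i>0$. The matrix $Y$ in the definition of $Q^0$ has nonnegative entries, and $Y_{ij}\ge c$ along every path that stays in $B_{R+1}$. Lemma \ref{diff}(ii) gives \eqref{edge} for $Q^0_{s',t'}$, and hence for $\Sigma_{s',t'}$.

Suppose next that $H^0_{ij}>0$. We keep only the term $\int Q^0_{s',u}\Gamma^0_uQ^0_{u,t'}g\,du$ of the series, with $u$ in the middle third of $[s',t']$. By the first case, the $i$-th component of $Q^0_{u,t'}g$ is at least $c\int_{B_R}g_i$ on $B_R$. Since $\nu_u(B_R)\ge\frac12$, the operator $\Gamma^0_u$ turns this into a bound of the same form for the $j$-th component. By the first case again, $Q^0_{s',u}$ preserves such a bound. This proves \eqref{edge}.

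Now divide $[s,t]$ into $d$ equal parts, and apply \eqref{edge} along a path in the graph from any $i$ to any $j$. Averaging over $i$ gives (i).

(ii) The series shows that $\Sigma=Q^0_{s,t}+\int_s^t\Sigma_{s,u}\Gamma^0_uQ^0_{u,t}\,du$. Moreover $\|Q^0_{u,t}g\|\le e^{2L}\sup_x\E|g(X^{u,x}_t)|$. Let $0<\tau<\frac12$ and $\eta'>0$. For $u\le t-\tau$ use Lemma \ref{diff}(iii) with $\eta'$, and for $u>t-\tau$ use the bound $e^{2L}\|g\|$. We obtain
\[
\|\Sigma g\|\le C_{\eta',\tau}J_R(g)+C(\eta'+\tau)\|g\|,
\]
with $C$ independent of $\eta'$ and $\tau$. Choose $\eta'$ and $\tau$ small.
\end{proof}

We now fix the constants, in this order. Let $\kappa=c_1$ and $\eta=\kappa^2/(8\Lambda)$, and take $R$ and $C_1$ from Lemma \ref{LU}(ii). Put
\[
C_2=C_1/c_R,\qquad A=8C_2+4,\qquad a=\Lambda^{-1}\min\{\kappa^2/2,\ c_R,\ c_{R_0}/8\}.
\]
By Lemma \ref{LU}, for $g\ge0$ and $\frac12\le t-s\le2$,
\begin{equation}\label{gpos}
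I(\Sigma_{s,t}g)\ge\kappa I(g),\qquad\|\Sigma_{s,t}g\|\le C_2I(\Sigma_{s,t}g)+\eta\|g\| .
\end{equation}
It is essential that $\kappa$ was fixed before $R$. The loss $\eta$ at infinity can then be made smaller than the worst rate at which the mean slope decays.

\begin{lem}\label{inv}
Let $\Sigma=\Sigma_{s,t}$ with $1\le t-s\le2$, and let $0<a'\le a$. If $g\in\cD(A,a')$, then $\Sigma g\in\cD(A/2,a'/2)$ and $I(\Sigma g)\ge\frac12\kappa^2I(g)$.
\end{lem}

\begin{proof}
We may assume $I(g)=1$. Write $\Sigma=\Sigma'\Sigma''$, where the factors belong to the two halves of $[s,t]$. By \eqref{gpos}, $I(\Sigma g^+)\ge\kappa^2$, while $\|\Sigma g^-\|\le\Lambda a'\le\kappa^2/2$. Hence
\[
I(\Sigma g)\ge\tfrac12I(\Sigma g^+)\ge\tfrac12\kappa^2 .
\]
Apply the second inequality of \eqref{gpos} to $\Sigma'$ and the field $\Sigma''g^+$. This gives
\[
\|\Sigma g\|\le C_2I(\Sigma g^+)+\eta\Lambda A+\tfrac12\kappa^2\le\Big(2C_2+\frac A4+1\Big)I(\Sigma g)=\frac A2I(\Sigma g).
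\]

It remains to estimate the negative part. On $B_R$ we have $\Sigma''g\ge(c_R-\Lambda a')\one\ge0$. So $h=(\Sigma''g)^-$ vanishes on $B_R$, and $\|h\|\le\|\Sigma''g^-\|\le\Lambda a'$. Since $(\Sigma g)^-\le\Sigma'h$, Lemma \ref{LU}(ii) gives
\[
\|(\Sigma g)^-\|\le\eta\Lambda a'=\frac{\kappa^2a'}8\le\frac{a'}4I(\Sigma g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
Let $r=a\kappa^2/(16A)$, and choose $\eps\in(0,1)$ with $C_0\eps\le r$ and $AC_0\eps\le c_{R_0}/8$.

(i) Let $\ph\in\cD$ with $I(\ph)=1$, and put $g_0=\Sigma_{s,t}\ph$ and $g_1=S_{s,t}\ph+\chi$. By \eqref{close} and Lemma \ref{inv},
\[
\|g_1-g_0\|\le2r\|\ph\|\le\frac{a\kappa^2}8\le\frac a4I(g_0).
\]
Therefore $I(g_1)\ge\frac34I(g_0)$, $\|g_1\|\le\frac34AI(g_0)$ and $\|g_1^-\|\le\frac34aI(g_0)$. So $g_1\in\cD(A,a)$. Also $g_1\in\cE$ by Proposition \ref{lin}.

(ii) Let $p=(\mu,\mu^s)$ and $\ph\in\cD$ with $I(\ph)=1$, and put $\psi=S_p\ph$. By Lemma \ref{LU}(i) and \eqref{close}, each component of $\nabla\psi$ is at least
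\[
c_{R_0}1_{B_{R_0}}-\Lambda a-AC_0\eps\ \ge\ c_{R_0}\big(1_{B_{R_0}}-\tfrac14\big).
\]
The second moment of $\mu^u$ is convex in $u$. So for $0\le u\le s$ we have $\mu^u\in\cM$, and $\mu^u(B_{R_0})\ge\frac12$. Hence
\[
(F\mu^s-F\mu)(\ph)=(\mu^s-\mu)(\psi)=\int_0^s\mu^u(\one\cdot\nabla\psi)\,du>0 .
\]

(iii) Here $S_{s,t}=\Sigma_{s,t}$. Let $\xi\le\xi'$ have the laws $\mu,\nu$. For $\psi\in\cE$,
\begin{equation}\label{strassen}
(\nu-\mu)(\psi)=\E\int_0^1\nabla\psi\big(\xi+u(\xi'-\xi)\big)\cdot(\xi'-\xi)\,du .
\end{equation}
Proposition \ref{lin} and Lemma \ref{LU} hold for every $M\ge M_*$, so we may apply them with a larger $M$ that accommodates $\mu$ and $\nu$. Since $S_{0,1}$ preserves nonnegative fields, \eqref{dual} and \eqref{strassen} give $F\mu\le F\nu$. Since $S_{0,1}\ph_*$ has an everywhere positive gradient, $F\mu\ne F\nu$. Thus $F$ preserves the relation $<$, and after finitely many iterations we may assume that $\mu,\nu\in\cM$.

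Let $\ph\in\cD\setminus\{0\}$ and $g=S_{1,n+1}\ph$. By Lemma \ref{inv}, $g\in\cD(A,2^{-n}a)$ and $I(g)>0$. For any $R'\ge1$, Lemma \ref{LU}(i) gives
\[
S_{0,1}g\ge I(g)\big(c_{R'}1_{B_{R'}}-2^{-n}\Lambda a\big)\one .
\]
Put $\zeta=\one\cdot(\xi'-\xi)\ge0$, so that $\E\zeta>0$. By \eqref{strassen},
\[
(F^{n+1}\nu-F^{n+1}\mu)(\ph)\ge I(g)\Big(c_{R'}\,\E\big[\zeta\,;\ \xi,\xi'\in B_{R'}\big]-2^{-n}\Lambda a\,\E\zeta\Big).
\]
Choose $R'$ so that the first expectation is positive. The right side is then positive for all large $n$, with a threshold independent of $\ph$.
\end{proof}

\begin{rmk}
Superlinear confinement is what makes Lemma \ref{diff}(iii) uniform in the starting point, and Lemma \ref{LU}(ii) rests on that uniformity. We make no claim for drifts that are only linearly confining, or for degenerate noise.
\end{rmk}

\section{Proofs of Theorems A and C and Corollaries B and D}\label{S5}

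For Theorem A and Corollary B, take $b^1=0$, $M=M_*$ and $\cO=\cP$. For Theorem C and Corollary D, take $M=\max\{M_0,M_*\}$ and $\eps$ from Proposition \ref{cone}. In both cases $\cO$ carries the metric $W_2$. For $\mu\in\cO$ put $\lambda(\mu)=\lambda(F^n\mu)$, where $n$ is so large that $F^n\mu\in\cM$.

Write $\mu\lhd\nu$ if, for some $n$, the laws $F^n\mu$ and $F^n\nu$ lie in $\cM$ and $F^n\mu\prec F^n\nu$. The same then holds for all larger $n$, so $\lhd$ is transitive. It is an open relation on $\cO$, by \eqref{lip}, strong monotonicity and the local boundedness of the entrance time into $\cM$. By Proposition \ref{cone}, $\mu\lhd\mu^s$ whenever $s>0$ and $\mu,\mu^s\in\cO$. If $b^1=0$, then $\mu<\nu$ implies $\mu\lhd\nu$.

\begin{proof}[Proof of Theorems A and C]
Take $m$ and $\delta=\delta(\theta)$ from Theorem \ref{main}. The quantity $\Delta$ does not change when both arguments are replaced by their images under $F$. So (b) holds if $\lambda(\mu)\ge\theta$.

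If $\lambda(\mu)<\theta$, then Theorem \ref{main}(a) and \eqref{lip} give $W_1(\mu_t,c_t)\to0$ for a periodic solution $c_t$ of period at most $m$, which is stationary in the autonomous case. The fourth moments are eventually bounded by Lemma \ref{diff}(i). So the convergence holds in $W_2$.
\end{proof}

\begin{proof}[Proof of Corollaries B and D]
\emph{Counting.} Let $\gamma>0$, and let $\mu^{(0)}\lhd\dots\lhd\mu^{(l)}$ all have exponent at least $\gamma$. For large $n$, \eqref{strong} gives
\[
\sum_{j<l}W_1(F^n\mu^{(j)},F^n\mu^{(j+1)})\le(F^n\mu^{(l)}-F^n\mu^{(0)})(\ph_*)\le\|\ph_*\|\,{\rm diam}\,\cM .
\]
Averaging in $n$ and using Theorem \ref{main}(b), we get $l\,\delta(\gamma)\le\|\ph_*\|\,{\rm diam}\,\cM$.

With $\gamma=\theta$, this shows that a $\lhd$-chain contains at most $N$ laws with $\lambda\ge\theta$, where $N$ does not depend on the chain. With $\gamma=1/j$, $j=1,2,\dots$, it shows that a chain contains at most countably many laws with $\lambda>0$. A convergent solution has the same exponent as its limit. This proves Corollary B(i) and the first assertion of Corollary D.

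\emph{Convergence on an open dense set.} Suppose that $\{\lambda\ge\theta\}$ is dense in a nonempty open set $U\subset\cO$. Choose $N+1$ distinct translates of one law in $U$. They form a $\lhd$-chain. Since $\lhd$ is open, we can perturb them to a chain of $N+1$ laws with $\lambda\ge\theta$, a contradiction. Hence the interior $\cO'$ of $\{\lambda<\theta\}$ is dense in $\cO$.

\emph{Linear stability.} It remains to show that each nonempty open set $U\subset\cO'$ contains a nonempty open set on which $\lambda\le0$. We may assume that $\lambda(\mu)>0$ for some $\mu\in U$. Put $G=F^{m!}$, and for $\nu\in U$ let $e(\nu)=\lim_nG^n\nu$. Let
\[
c=e(\mu),\qquad Z=\{z\in\cM:\ Gz=z,\ c\prec z\}.
\]
Since $\lambda(c)>0$, Theorem \ref{main}(b), periodicity and \eqref{lip} show that $W_1(c,z)$ is bounded away from zero for $z\in Z$. Iterating \eqref{strong} gives
\[
(z-c)(\ph)\ge r^{m!}\,W_1(c,z)\|\ph\|\qquad(\ph\in\cD,\ z\in Z).
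\]
So $c$ has a neighbourhood $V$ in $\cM$ such that $v\preceq z$ for all $v\in V$ and $z\in Z$.

Choose $n$ and an open neighbourhood $U'\subset U$ of $\mu$ with $G^n(U')\subset V$. The set $U''=\{\nu\in U':\mu\lhd\nu\}$ is open, and it contains $\mu^s$ for small $s>0$. Let $\nu\in U''$. Then $c\preceq e(\nu)$, and $e(\nu)\ne c$ by Theorem \ref{main}(b). Thus $e(\nu)\in Z$. Since $G^n\nu\in V$, we also have $e(\nu)\preceq z$ for all $z\in Z$. So $e(\nu)$ is the least element of $Z$, and $e$ is constant on $U''$.

Each $\nu\in U''$ has a translate $\nu^s\in U''$ with $s>0$. For it, $\nu\lhd\nu^s$ and $\Delta(\nu,\nu^s)=0$. By Theorem \ref{main}(b), $\lambda(\nu)\le0$.
\end{proof}

\section{An example}\label{S6}

Consider $d$ interacting populations of bistable units,
\begin{equation}\label{ex}
dX^i_t=\Big(X^i_t-(X^i_t)^3+\sum_{j\ne i}p_{ij}X^j_t+\sum_{j}q_{ij}\big(\E X^j_t-X^i_t\big)+h_i(t)\Big)dt+\sigma_i\,dB^i_t ,
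\end{equation}
where $\sigma_i>0$ and the forcings $h_i$ are continuous and $1$-periodic. For $d=1$, $q_{11}>0$ and $h_1=0$ this is the model of Dawson \cite{D83}, which has three stationary laws at low noise. With periodic forcing, or with general non-symmetric couplings, the free energy used for that model is not available.

Here $H=(q_{ij})$, and $D_xb$ does not depend on the law. So (H1) holds, and (H2) holds with $\alpha=2$. Suppose that all $p_{ij}$ and $q_{ij}$ are nonnegative, and that the graph with edges $\{(i,j):i\ne j,\ p_{ij}+q_{ij}>0\}$ is strongly connected. Then (H3) holds as well. By Corollary B, for all coupling strengths, noise levels and forcings, \emph{an open dense set of initial laws converges to linearly stable periodic solutions with uniformly bounded periods.} For any initial random vector $X_0$ with finite second moment, the solution starting from $X_0+s\one$ converges for all but at most $N$ values of $s$. If the $h_i$ are constant, the limits are stationary.

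Finally, fix $M_0$, and replace some vanishing couplings by negative ones of sufficiently small size. This is a perturbation of the form \eqref{small}, and the comparison principle is in general lost. By Corollary D, generic convergence still holds among the initial laws with second moment less than $M_0$. In particular, when the $h_i$ are constant, sufficiently weak inhibition cannot create a collective oscillation that attracts a nonempty open set of these laws.

\end{document}
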